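\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fut}{Fut}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\Reeb}{\mathbf{t}^+_{\mathbb R}}
\newcommand{\BD}{\mathbf D}
\newcommand{\BJ}{\mathbf J}
\newcommand{\IT}{\mathbb T}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\CE}{\mathcal E}
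\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tS}{\widetilde S}
\newcommand{\hR}{\widehat R}
\newcommand{\hG}{\widehat G}
\newcommand{\D}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\seq}{\subseteq}

\title[Reduced uniform stability without equivariance]{Reduced uniform stability of klt singularities without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a log Fano cone is K-polystable if and only if it is uniformly Ding-stable modulo formal automorphisms for all filtrations, invariant or not. The constant depends only on the dimension, the coefficients and a lower bound for the volume. The inequality extends to every klt singularity. For torus invariant filtrations we determine the best constant: it is one minus the largest stability threshold of a K-unstable special degeneration.
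\end{abstract}

\maketitle

\section{Introduction}

The normalized volume of a klt singularity $x\in(X=\Spec R,\D)$ has a minimizer, unique up to scaling, which degenerates the singularity to a K-semistable log Fano cone \cite{Li18,Blu18,LX18,Xu20,XZ21,XZ25}. A second degeneration leads to a K-polystable cone \cite{LWX21}. For log Fano pairs, K-polystability is equivalent to a quantitative condition, reduced uniform K-stability \cite{XZ20,LXZ22}. For cones, Liu and Wu \cite{LW24} compared the different forms of K-semistability, and Wang \cite[Theorem 1.4]{Wan25} proved the following. If $(X,\D,\xi)$ is K-polystable for special test configurations and $\IT$ is a maximal torus of automorphisms, then there is $\vep>0$ such that
\begin{equation}\label{eq:wang}
\BD(\CF)\ge\vep\,\BJ_\IT(\CF)\quad\text{for all $\IT$-invariant filtrations }\CF .
\end{equation}
Here $\BD$ is the Ding invariant and $\BJ_\IT$ is the reduced J-norm. The equivalence of the polystability notions in \cite[Corollary 1.5]{Wan25} follows from this inequality.

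In \eqref{eq:wang} the filtration must be invariant under a maximal torus, and the singularity must be a K-polystable cone. The constant comes from a compactness argument and depends on the cone in an unknown way. In this paper we remove both restrictions, make the constant uniform, and compute the best constant in \eqref{eq:wang}.

Let $n=\dim X$, and let $v_0$ be either the Reeb valuation $\wt_\xi$ of a cone or the normalized volume minimizer. We scale it to have log discrepancy $A(v_0)=1$ and write $S=S(v_0;-)$ for the S-invariant. All filtrations are linearly bounded. For a filtration $\CF$ and a set $\mathcal Q$ of valuations, put
\[
\BD(\CF)=\lct(\CF)-S(\CF),\qquad
\BJ_{\mathcal Q}(\CF)=\inf\{S(w)-S(\CF)\mid w\in\mathcal Q,\ \CF\seq\CF_w\}.
\]
If $\CF$ is $\IT$-invariant and $\mathcal Q$ consists of the toric valuations $\wt_\eta$, with $\eta$ in the Reeb cone $\Reeb$, then $\BJ_{\mathcal Q}=\BJ_\IT$ (Lemma \ref{lem:JT}). Without invariance the toric valuations are not enough. For instance, on $\mathbb A^2$ the Ding invariant vanishes on every valuation that is monomial in some formal coordinates. So let $\hG$ be the group of automorphisms of the completion $\hR$ at $x$ that preserve $\D$, and define the set of \emph{product valuations}
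\[
\CP=\{\wt_\eta\circ\, g\mid \eta\in\Reeb,\ g\in\hG\}.
\]

\begin{thm}\label{thm:poly}
Let $(X,\D,\xi)$ be a log Fano cone and $\IT\seq\Aut(X,\D,\xi)$ a maximal torus. The following are equivalent:
\begin{enumerate}
\item $(X,\D,\xi)$ is K-polystable for $\IT$-equivariant special test configurations;
\item there is $\vep>0$ such that $\BD(\CF)\ge\vep\,\BJ_\CP(\CF)$ for every filtration $\CF$.
\end{enumerate}
In this case $\BJ_\CP=\BJ_\IT$ on $\IT$-invariant filtrations. If the coefficients of $\D$ lie in a finite set $I$ and $\nvol(X,\D)\ge V_0>0$, one can take $\vep$ to depend only on $n$, $I$ and $V_0$.
\end{thm}

The filtrations in (2) need not be invariant even under the torus generated by $\xi$. We deduce the inequality from one that holds on every klt singularity, and in particular on strictly K-semistable cones. Write $(X_w,\D_w)$ for the degeneration induced by a Koll\'ar valuation $w$.

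\begin{thm}\label{thm:klt}
Let $x\in(X,\D)$ be a klt singularity with local volume $V$ and minimizer $v_0$. Let $\CZ$ be the set of Koll\'ar valuations $w$ with $\nvol(X_w,\D_w)=V$. Let $\rho$ be the supremum of $(\nvol(X_E,\D_E)/V)^{1/n}$ over the Koll\'ar components $E$ with $\ord_E\notin\CZ$, or $0$ if there are none. Then
\[
(1-\rho)\,\BJ_\CZ(\CF)\le\BD(\CF)\le\BJ_\CZ(\CF)\quad\text{for every filtration }\CF .
\]
If the coefficients of $\D$ lie in a finite set $I$ and $V\ge V_0>0$, then $1-\rho\ge\vep(n,I,V_0)>0$.
\end{thm}

For invariant filtrations on a cone we find the exact constant.

\begin{thm}\label{thm:sharp}
Let $(X,\D,\xi)$ be a K-semistable log Fano cone with torus $\IT$, not necessarily maximal. Let $\delta^-$ be the supremum of the stability thresholds $\delta(X_E,\D_E,\xi)$ over the $\IT$-invariant Koll\'ar components $E$ for which $(X_E,\D_E,\xi)$ is K-unstable, or $0$ if there are none. Then $\delta^-<1$ and
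\[
\BD(\CF)\ge(1-\delta^-)\,\BJ_\CZ(\CF)\quad\text{for every $\IT$-invariant filtration }\CF .
\]
If there is such a component, then the supremum is attained by some $E$, and for $\CF=\CF_{\ord_E}$ both sides are equal and positive. For fixed $n,I,V_0$, the possible values of $\delta^-$ accumulate at most at $0$.
\end{thm}

\begin{cor}\label{cor:sharp}
Let $(X,\D,\xi)$ be K-polystable and $\IT$ maximal, and assume that there is a non-product $\IT$-equivariant special test configuration. Then the best constant in \eqref{eq:wang} is $1-\delta^-$. This is also the best constant for reduced uniform K-stability and Ding-stability, tested on either normal or special test configurations.
\end{cor}

The volume bound cannot be dropped, even for threefold hypersurfaces without boundary (Example \ref{exa:volume}). For non-invariant filtrations we do not determine the best constant; Theorem \ref{thm:klt} gives only a lower bound.

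We outline the proofs. For $\theta<1$ we increase a valuation while decreasing $A-\theta S$, until no further decrease is possible. This is the ordering principle of Ekeland and Br\'ezis--Browder \cite{Eke74,BB76}. Using the finite generation theorem of \cite{XZ25}, we show that the result is a Koll\'ar valuation, and that its degeneration keeps at least the fraction $\theta^n$ of the volume. Local volumes are discrete \cite{XZ24}, so no volume is lost when $\theta$ is close to $1$. This gives Theorem \ref{thm:klt}. The idea that a threshold minimizer controls the stability of its central fiber comes from \cite{BLZ22} and, for families, \cite{BLXZ25}. The finiteness argument in Theorem \ref{thm:sharp} is also modeled on \cite{BLZ22}.

For Theorem \ref{thm:poly} we prove that $\CZ=\CP$ on a K-polystable cone. Multiplier ideals show that the initial filtration of $w\in\CZ$ is exactly that of a toric valuation; see \cite{Che24} for a related flatness theorem. We then lift the torus action to $\hR$, compatibly with $w$, by counting derivations.

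Section \ref{sec:prelim} contains background. In Section \ref{sec:min} we construct minimal valuations and study their degenerations. Theorems \ref{thm:klt}, \ref{thm:poly} and \ref{thm:sharp} are proved in Sections \ref{sec:unif}, \ref{sec:poly} and \ref{sec:sharp}. The appendix proves a perturbation lemma for Koll\'ar valuations.

\section{Preliminaries}\label{sec:prelim}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Throughout, $x\in(X=\Spec R,\D)$ is a klt singularity of dimension $n\ge2$, with $\D$ an effective $\IQ$-divisor, and $\fm$ is the ideal of $x$. A \emph{valuation} is a real valuation centered at $x$ whose log discrepancy $A=A_{X,\D}$ is finite. We write $v\ge w$ if this holds on $R$.

The Izumi inequality \cite[Theorem 3.1]{Li18} gives a constant $C$ with
\[
v(\fm)\ord_\fm\le v\le CA(v)\ord_\fm\quad\text{for all }v .
\]
The function $A$ is lower semicontinuous for pointwise convergence, and the sets $\{A(v)\le C,\ v(\fm)\ge c\}$ with $c>0$ are compact \cite{JM12,BFFU15}. Valuations extend to $\hR$, and log discrepancies can be computed there \cite[Proposition 5.13]{JM12}. Hence $\hG$ acts on valuations, preserving $A$ and $\vol$.

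\subsection{Filtrations}

A \emph{filtration} is a decreasing, left-continuous, multiplicative family of ideals $\CF^\lam$, equal to $R$ for $\lam\le0$ and $\fm$-primary for $\lam>0$, such that $\CF^{Cm}\seq\fm^m$ for some $C$ and all $m$. A valuation $v$ defines the filtration $\CF_v^\lam=\{f\mid v(f)\ge\lam\}$. We write $v\ge\CF$ if $\CF\seq\CF_v$. By \cite{Cut13},
\[
\mult(\CF):=\lim_{m\to\infty}\frac{\ell(R/\CF^m)}{m^n/n!}=\lim_{m\to\infty}\frac{e(\CF^m)}{m^n}>0,
\]
and $\vol(v)=\mult(\CF_v)$. By \cite[Theorem 1.1]{Xu20},
\begin{equation}\label{eq:lct}
\lct(\CF):=\sup_m m\lct(X,\D;\CF^m)=\min\{A(v)\mid v\ge\CF\},
\end{equation}
and the minimum is attained by a quasi-monomial valuation.

Following \cite[Section 3.1]{XZ21}, for two filtrations $\CE,\CF$ we put
\[
\tS_m(\CE;\CF)=\int_0^\infty\ell\Big(\frac{\CF^\lam+\CE^m}{\CE^m}\Big)d\lam,\qquad
S(\CE;\CF)=\frac{n+1}{n}\lim_{m\to\infty}\frac{\tS_m(\CE;\CF)}{m\,\ell(R/\CE^m)} .
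\]
The limit exists by dominated convergence, since the integrand at $\lam=tm$ equals $\ell(R/(\CF^{tm}\cap\CE^m))-\ell(R/\CF^{tm})$. We write $v$ for $\CF_v$ in these expressions. The invariant $S$ is increasing in $\CF$, and $S(\CE;\CE)=1$. Clearly
\begin{equation}\label{eq:max}
\tS_m(\CE;v)=\max\Big\{\sum_i v(g_i)\ \Big|\ \text{the $g_i\in R$ map to a basis of }R/\CE^m\Big\}.
\end{equation}
The integrand is at least $\ell(R/\CE^m)-\ell(R/\CF^\lam)$, which gives
\begin{equation}\label{eq:vol}
S(\CE;v)^n\vol(v)\ge\mult(\CE).
\end{equation}

Let $\CG\seq\CF$, and choose $c,C>0$ with $\CE^m\seq\CG^{cm}$ and $\CF^{Cm}\seq\CE^m$ for $m\gg0$. The integrands for $\CF$ and $\CG$ differ by at most $\ell(\CF^\lam/\CG^\lam)$, with equality for $\lam\le cm$, and both vanish for $\lam\ge Cm$. Hence
\begin{equation}\label{eq:diff}
c^{n+1}d\le S(\CE;\CF)-S(\CE;\CG)\le C^{n+1}d,\qquad d=\frac{\mult(\CG)-\mult(\CF)}{n\mult(\CE)} .
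\end{equation}

The local volume is $\nvol(X,\D)=\inf_vA(v)^n\vol(v)$. We use the following results.

\begin{thm}\label{thm:nvol}
\begin{enumerate}
\item \cite{Blu18,Xu20,XZ21} There is a unique minimizer $v_0$ with $A(v_0)=1$, and it is quasi-monomial.
\item \cite[Theorem 3.10]{XZ21} It satisfies $A(v)\ge S(v_0;v)$ for all valuations $v$.
\item \cite[Theorem 1.2]{XZ24}, \cite{LiuX19} For fixed $n$ and coefficients in a fixed finite set, local volumes lie in $(0,n^n]$ and accumulate only at $0$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:approx}
Let a torus, possibly trivial, act on $x\in(X,\D)$, and let $\CF$ be an invariant filtration.
\begin{enumerate}
\item There are multiples $u_m$ of invariant Koll\'ar components such that $u_m(\CF^m)=m$, $A(u_m)\le\lct(\CF)$, and $\liminf_mS(\CE;u_m)\ge S(\CE;\CF)$ for every $\CE$.
\item There is an invariant valuation $u\ge\CF$ with $A(u)=\lct(\CF)$.
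\end{enumerate}
\end{lem}

\begin{proof}
(1) The threshold $\lct(\CF^m)$ is computed by a Koll\'ar component \cite[Proposition 2.10]{LX20}. It is monomial on an equivariant log resolution, hence invariant. Scale it to get $u_m$. The filtration $\lam\mapsto(\CF^m)^{\lceil\lam/m\rceil}$ is contained in both $\CF$ and $\CF_{u_m}$, and its multiplicity $e(\CF^m)/m^n$ tends to $\mult(\CF)$. Now apply the upper bound in \eqref{eq:diff}.

(2) We have $u_{j!}(\CF^k)\ge k$ for $k\le j$. In particular $u_{j!}(\fm)$ is bounded below, so the sequence has a cluster point $u$. It is invariant, $u\ge\CF$, and $A(u)\le\lct(\CF)$.
\end{proof}

\begin{lem}[{\cite[Lemma 2.4]{Wan25}}]\label{lem:sat}
If $\CG\seq\CF$ and $S(\CE;\CG)=S(\CE;\CF)$, then $v\ge\CG$ implies $v\ge\CF$.
\end{lem}

\begin{proof}
Suppose that $f\in\CF^a$ and $v(f)<a$. The kernel of the map $R\to\CF^{ka}/\CG^{ka}$, $h\mapsto hf^k$, lies in $\CF_v^{k(a-v(f))}$. Thus $\mult(\CG)>\mult(\CF)$, contradicting \eqref{eq:diff}.
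\end{proof}

\subsection{Log Fano cone singularities}

Let a torus $\IT$ act effectively on $(X,\D)$, with $x$ fixed and in the closure of every orbit. Write $R=\bigoplus_{\alpha\in M}R_\alpha$. The Reeb cone $\Reeb$ consists of the $\eta\in\mathrm{Hom}(M,\IR)$ that are positive on the nonzero weights of $R$. Each defines a valuation $\wt_\eta$, which we abbreviate to $\eta$ inside $A$, $S$ and $\vol$. If $\omega$ is a homogeneous generator of $\mathcal O_X(r(K_X+\D))$ of weight $r\kappa$, then $A(\eta)=\la\kappa,\eta\ra$ \cite[Section 2]{LX18}. A \emph{log Fano cone} is a triple $(X,\D,\xi)$ with $\xi\in\Reeb$. We always normalize $A(\xi)=1$.

The twist of an invariant valuation is given by $v_\eta=v+\la\alpha,\eta\ra$ on $R_\alpha$. For invariant $\CE$ and invariant quasi-monomial $v$,
\begin{equation}\label{eq:twist}
A(v_\eta)=A(v)+A(\eta),\qquad S(\CE;v_\eta)=S(\CE;v)+S(\CE;\eta).
\end{equation}
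For the first equality see \cite[Lemma 2.7]{LW24}. The second already holds for $\tS_m$, weight by weight. If $v\ge c\wt_\eta$ and $0<s<c$, then $v_{-s\eta}$ is again a quasi-monomial valuation centered at $x$, so \eqref{eq:twist} applies to it.

Fix a total group order $\prec$ on $M$ refining the preorder given by $\xi$. Let $\ini f$ be the lowest homogeneous component of $f$, and define $\ini\fa$ and $\ini\CF$ accordingly. For finitely many $\fm$-primary ideals $\fa$, a single one-parameter subgroup of $\IT$ has the $\ini\fa$ as flat limits, because only finitely many weights are involved. The restriction theorem for multiplier ideals \cite[Theorem 9.5.13]{Laz04}, applied on $(X,\D)\times\mathbb A^1$, then gives
\begin{equation}\label{eq:restr}
\CJ(X,\D;(\ini\fa)^c)\seq\ini\CJ(X,\D;\fa^c).
\end{equation}
In particular $\lct(\ini\CF)\le\lct(\CF)$.

\begin{lem}\label{lem:inv}
For every valuation $v$ there is a $\IT$-invariant valuation $v'\ge\ini\CF_v$ with
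\[
A(v')\le A(v),\qquad S(\xi;v')\ge S(\xi;\ini\CF_v)=S(\xi;v).
\]
If $v\ge\CF$ and $\CF$ is $\IT$-invariant, then $v'\ge\CF$.
\end{lem}

\begin{proof}
The images of $\CF_v^\lam$ and $\ini\CF_v^\lam$ in $R/\CF_{\wt_\xi}^m$ have the same dimension, and $\ini\CF=\CF$. Apply Lemma \ref{lem:approx}(2) to $\ini\CF_v$.
\end{proof}

Hence the stability threshold $\delta(X,\D,\xi)=\inf_vA(v)/S(\xi;v)\in(0,1]$ can be computed on invariant valuations. The cone is K-semistable if and only if $\delta=1$ \cite[Theorem 1.2]{LW24}. By \eqref{eq:vol} and Theorem \ref{thm:nvol}(2), this says that $\wt_\xi$ is the minimizer.

The twist $\CF_\zeta$ of an invariant filtration is the shift of $\CF$ by $\la\alpha,\zeta\ra$ on each $R_\alpha$. In \cite{Wan25}, $\BJ_\IT(\CF)$ is the infimum of $a-S(\xi;\CF_\zeta)$ over $\zeta\in\Reeb$ and $a>0$ with $\wt_{a\xi}\ge\CF_\zeta$.

\begin{lem}\label{lem:JT}
$\BJ_\IT(\CF)=\inf\{S(\xi;\eta)-S(\xi;\CF)\mid\eta\in\Reeb,\ \wt_\eta\ge\CF\}$.
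\end{lem}

\begin{proof}
Given $(\zeta,a)$, increase $a$ slightly. Then $\eta=a\xi-\zeta$ lies in $\Reeb$, we have $\wt_\eta\ge\CF$, and $a-S(\xi;\CF_\zeta)=S(\xi;\eta)-S(\xi;\CF)$. Conversely, given $\eta$, take $\zeta=a\xi-\eta$ with $a\gg0$.
\end{proof}

\subsection{Koll\'ar valuations and test configurations}

For a valuation $w$, let $R_w=\gr_wR$, and write $\ini_w$ for initial forms, ideals and filtrations. Since $\gr_w(R/\CE^m)=R_w/\ini_w\CE^m$, colengths are preserved. Moreover, if the forms $\ini_wg_i$ give a basis of $R_w/\ini_w\CE^m$, then the $g_i$ give a basis of $R/\CE^m$ and
\begin{equation}\label{eq:basis}
\sum_iw(g_i)=\tS_m(\CE;w).
\end{equation}

A quasi-monomial valuation $w$ is a \emph{Koll\'ar valuation} if $R_w$ is finitely generated and $(X_w=\Spec R_w,\D_w)$ is klt. Here each component of $\D$ is replaced by the divisorial part of the subscheme defined by its initial ideal. The grading gives a torus $\IT_w$ acting on $X_w$ and a Reeb vector $\eta_w$. By \cite[Lemma 2.58]{LX18} and \eqref{eq:basis},
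\begin{equation}\label{eq:central}
A(\eta_w)=A(w),\qquad S(\ini_w\CE;\eta_w)=S(\CE;w).
\end{equation}
The divisorial Koll\'ar valuations are the multiples of Koll\'ar components $E$. For these, $(X_E,\D_E)$ is the central fiber of a special test configuration, so $\lct(\ini_E\CF)\le\lct(\CF)$ by semicontinuity. If the coefficients of $\D$ lie in a finite set $I$, then those of $\D_w$ lie in the finite set $I^+\seq[0,1]$ of sums of elements of $I$.

If $X$ is a cone and $w$ is $\IT$-invariant, then $\IT$ acts on $R_w$ with the same weight multiplicities as on $R$. Applying \eqref{eq:central} to $w$ and $w_\xi$ shows that $A(\xi)=1$ on $X_w$ as well.

Up to twisting and scaling, the $\IT$-equivariant special test configurations of a cone correspond to the $\IT$-invariant Koll\'ar components $E$, and their Futaki invariant is $A(E)-S(\xi;E)$. For normal test configurations $\Fut\ge\BD$, with equality for special ones; see \cite{LWX21,LW24} and \cite[Corollary 4.14]{Wan25}. Thus condition (1) of Theorem \ref{thm:poly} says that the cone is K-semistable, and that every $\IT$-invariant Koll\'ar component with $A(E)=S(\xi;E)$ is toric.

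A \emph{$\IQ$-complement} is an effective $\IQ$-divisor $\Gamma$ such that $(X,\D+\Gamma)$ is lc and has $x$ as an lc center.

\begin{thm}\label{thm:XZ}
Let $w$ be a quasi-monomial valuation.
\begin{enumerate}
\item \cite[proof of Lemma 3.2]{XZ25}, \cite[Theorem 3.11]{Wan25} If $\lct(\CF_w)=A(w)$, then $w$ is an lc place of a $\IQ$-complement.
\item \cite[Theorem 4.1]{XZ25} Suppose that $w$ is monomial on a log smooth model $\pi\colon(Y,E)\to(X,\D)$ and is an lc place of a $\IQ$-complement $\Gamma$. If $\pi^{-1}_*\Gamma\ge G$ for an effective ample $\IQ$-divisor $G$ containing no stratum of $(Y,E)$, then $w$ is a Koll\'ar valuation.
\end{enumerate}
\end{thm}

The next lemma extends \cite[Lemma 2.10]{LX18}. It is proved in the appendix.

\begin{lem}\label{lem:perturb}
Let $w$ be a Koll\'ar valuation.
\begin{enumerate}
\item For every $\vep>0$ there is a divisorial Koll\'ar valuation $w'$ with $w\le w'\le(1+\vep)w$ such that the singularities $(X_{w'},\D_{w'})$ and $(X_w,\D_w)$ are isomorphic. If $X$ is a cone and $w$ is $\IT$-invariant, then $w'$ can be chosen invariant and the isomorphism equivariant.
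\item Let $u$ be a $\IT_w$-invariant divisorial Koll\'ar valuation on $X_w$. For small $t>0$ there is a valuation $v_t\ge w$ such that, for every $\CE$,
\[
A(v_t)=A(w)+tA(u),\qquad S(\CE;v_t)\ge S(\CE;w)+tS(\ini_w\CE;u).
\]
\end{enumerate}
\end{lem}

\section{Minimal valuations are Koll\'ar valuations}\label{sec:min}

In this section $v_0$ is any valuation with $A(v_0)=1$. Put $\CE=\CF_{v_0}$, $S=S(\CE;-)$ and $\delta_0=\inf_vA(v)/S(v)$. By the \emph{conical case} we mean that $(X,\D,\xi)$ is a log Fano cone and $v_0=\wt_\xi$.

\begin{defi}
Let $\theta>0$. A valuation $w$ is \emph{$\theta$-minimal} if
\[
A(v)-A(w)\ge\theta\,(S(v)-S(w))\quad\text{for all }v\ge w .
\]
\end{defi}

\begin{lem}\label{lem:exist}
Let $0<\theta<\delta_0$. For every filtration $\CF$ there is a $\theta$-minimal $w\ge\CF$ with
\[
A(w)-\theta S(w)\le\lct(\CF)-\theta S(\CF).
\]
In the conical case, $w$ can be chosen $\IT$-invariant if $\CF$ is.
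\end{lem}

\begin{proof}
Put $\Phi=A-\theta S$, so that $\Phi\ge(1-\theta/\delta_0)A$. Take $v_1\ge\CF$ with $A(v_1)=\lct(\CF)$. Then $\Phi(v_1)\le\lct(\CF)-\theta S(\CF)$. Choose inductively $v_{k+1}\ge v_k$ with
\[
\Phi(v_{k+1})\le\min\Big\{\Phi(v_k),\ \inf_{v\ge v_k}\Phi(v)+\frac1k\Big\}.
\]
In the invariant case all $v_k$ can be taken invariant, by Lemma \ref{lem:inv}. The numbers $A(v_k)$ are bounded, so the $v_k$ increase to a valuation $w$. We have $A(w)\le\liminf A(v_k)$ and $S(w)\ge S(v_k)$, hence $\Phi(w)\le\lim\Phi(v_k)$. If $v\ge w$, then $\Phi(v)\ge\Phi(v_{k+1})-1/k$ for all $k$. Therefore $\Phi(v)\ge\Phi(w)$.
\end{proof}

The proof of the next lemma takes place in $R_w$. This avoids choosing a basis compatible with three filtrations, which need not exist.

\begin{lem}\label{lem:strict}
For every valuation $w$ and every $0\ne f\in\fm$ there is $\gamma>0$ such that
\[
S(v)-S(w)\ge\gamma\,(v(f)-w(f))\quad\text{for all }v\ge w .
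\]
\end{lem}

\begin{proof}
Let $\bar f=\ini_wf$. Choose a homogeneous basis of $R_w/\ini_w\CE^m$ compatible with the images of the ideals $\bar f^kR_w$. Represent it by elements $\bar f^{k_i}\ini_wh_i$ with $k_i$ maximal. Applying \eqref{eq:max} and \eqref{eq:basis} to $g_i=f^{k_i}h_i$ gives
\[
\tS_m(\CE;v)-\tS_m(\CE;w)\ge(v(f)-w(f))\sum_ik_i .
\]
Choose $c>0$ with $w\ge2cv_0$. Then $\ini_w\CE^m$ vanishes in degrees less than $2cm$. Since $R_w$ is a domain, multiplication by $\bar f^k$ embeds $(R_w)_{<cm}$ in $R_w/\ini_w\CE^m$ for $1\le k\le cm/w(f)$. Hence
\[
\sum_ik_i\ge\lfloor cm/w(f)\rfloor\cdot\ell(R/\CF_w^{cm}).
\]
The right side is independent of $v$ and grows like a positive multiple of $m^{n+1}$.
\end{proof}

\begin{thm}\label{thm:min}
A $\theta$-minimal valuation $w$ is a Koll\'ar valuation, and
\[
\nvol(X_w,\D_w)\ge\theta^n\vol(v_0).
\]
In the conical case, if $w$ is $\IT$-invariant, then $\delta(X_w,\D_w,\xi)\ge\theta$.
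\end{thm}

\begin{proof}
By Lemma \ref{lem:strict}, for each $0\ne f\in\fm$ and all small $\vep>0$,
\begin{equation}\label{eq:robust}
A(v)-A(w)\ge\vep\,(v(f)-w(f))\quad\text{for all }v\ge w .
\end{equation}
By \eqref{eq:lct} there is a quasi-monomial $v\ge w$ with $A(v)\le A(w)$. Then \eqref{eq:robust} forces $v=w$, so $w$ is quasi-monomial.

Let $\pi\colon(Y,E)\to(X,\D)$ be a log smooth model on which $w$ is monomial. Take a general very ample divisor $G$ on $Y$, and $0\ne f\in\fm$ vanishing on $\pi(G)$. For small rational $\vep>0$ the pair $(X,\D+\vep\operatorname{div}f)$ is klt. By \eqref{eq:robust}, $w$ computes the log canonical threshold of $\CF_w$ on this pair. Theorem \ref{thm:XZ}(1) gives a $\IQ$-complement $\Gamma\ge\vep\operatorname{div}f$ of $(X,\D)$ having $w$ as an lc place. Since $\pi_*^{-1}\Gamma\ge\vep G$, Theorem \ref{thm:XZ}(2) shows that $w$ is a Koll\'ar valuation.

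We claim that
\begin{equation}\label{eq:fiber}
A(u)\ge\theta\,S(\ini_w\CE;u)
\end{equation}
for every $\IT_w$-invariant valuation $u$ on $X_w$. If $u$ is a divisorial Koll\'ar valuation, this follows by testing the minimality of $w$ on the valuation $v_t$ of Lemma \ref{lem:perturb}(2). The general case follows from Lemma \ref{lem:approx}(1) applied to $\CF_u$.

The normalized volume minimizer of $X_w$ is $\IT_w$-invariant by uniqueness, and $\mult(\ini_w\CE)=\vol(v_0)$. So \eqref{eq:fiber} and \eqref{eq:vol} give the volume bound. In the conical case $\ini_w\CE$ is the filtration of $\wt_\xi$ on $X_w$. The last assertion follows from \eqref{eq:fiber} and Lemma \ref{lem:inv}, applied to the torus generated by $\IT$ and $\IT_w$.
\end{proof}

\section{Reduced uniform stability}\label{sec:unif}

In this section $v_0$ is the minimizer. Thus $A\ge S$, $\delta_0=1$, and $V=\vol(v_0)$ is the local volume.

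\begin{thm}\label{thm:Z}
Every Koll\'ar valuation satisfies $\nvol(X_w,\D_w)\le V$, and
\[
\CZ=\{w\mid A(w)=S(w)\}.
\]
On a K-semistable cone, a $\IT$-invariant Koll\'ar valuation $w$ lies in $\CZ$ if and only if $(X_w,\D_w,\xi)$ is K-semistable.
\end{thm}

\begin{proof}
First let $w$ be a divisorial Koll\'ar valuation. By Lemma \ref{lem:approx}(2) there is a $\IT_w$-invariant valuation $u\ge\ini_w\CE$ on $X_w$ with
\[
A(u)=\lct(\ini_w\CE)\le1,\qquad\vol(u)\le\mult(\ini_w\CE)=V .
\]
Hence $\nvol(X_w,\D_w)\le V$.

Suppose that equality holds. Then $u$ is the minimizer of $X_w$, with $A(u)=1$ and $\vol(u)=V$. It follows that $\ell(\CF_u^m/\ini_w\CE^m)=o(m^n)$, so $S(u;-)=S(\ini_w\CE;-)$. For small $s>0$, Theorem \ref{thm:nvol}(2) on $X_w$, together with \eqref{eq:twist} and \eqref{eq:central}, gives
\[
1-sA(w)=A(u_{-s\eta_w})\ge S(u;u_{-s\eta_w})=1-sS(w).
\]
Thus $A(w)\le S(w)$, and so $A(w)=S(w)$. Both conclusions extend to all Koll\'ar valuations by Lemma \ref{lem:perturb}(1) and the lower semicontinuity of $A$.

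Conversely, if $A(w)=S(w)$, then $w$ is $1$-minimal, so $w\in\CZ$ by Theorem \ref{thm:min}. The last assertion holds because $\wt_\xi$ has normalized volume $V$ on $X_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
By Theorem \ref{thm:nvol}(3) for $I^+$, only finitely many local volumes lie in $[V_0/2,n^n]$. So $\rho^n$ is at most $1/2$, or is one of finitely many ratios smaller than $1$. This gives $1-\rho\ge\vep(n,I,V_0)>0$.

If $w\in\CZ$ and $w\ge\CF$, then $\lct(\CF)\le A(w)=S(w)$. Hence $\BD\le\BJ_\CZ$.

Now let $\rho<\theta<1$, and take $w\ge\CF$ as in Lemma \ref{lem:exist}. By Theorem \ref{thm:min}, $w$ is a Koll\'ar valuation with $\nvol(X_w,\D_w)>\rho^nV$. By Lemma \ref{lem:perturb}(1), this degeneration is also induced by a Koll\'ar component. The definition of $\rho$ then forces $w\in\CZ$. Therefore
\begin{equation}\label{eq:conclude}
(1-\theta)(S(w)-S(\CF))=A(w)-\theta S(w)-(1-\theta)S(\CF)\le\BD(\CF).
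\end{equation}
Let $\theta$ decrease to $\rho$.
\end{proof}

For example, a singular klt threefold point has local volume at most $16$ \cite{LiuX19}. So at a smooth threefold point without boundary, $\BD\ge(1-(16/27)^{1/3})\,\BJ_\CZ$.

\section{Polystability}\label{sec:poly}

Let $(X,\D,\xi)$ be a K-semistable cone and $v_0=\wt_\xi$. The group $\hG$ fixes $v_0$ by uniqueness of the minimizer, so it preserves both $A$ and $S$. Toric valuations lie in $\CZ$, since they degenerate $(X,\D)$ to itself. Hence $\CP\seq\CZ$ by Theorem \ref{thm:Z}. We will show that equality holds when the cone is K-polystable.

\begin{lem}\label{lem:flat}
Let $w\in\CZ$. Then $\ini\CF_w=\CF_{w'}$ for a $\IT$-invariant $w'\in\CZ$ with $A(w')=A(w)$.
\end{lem}

\begin{proof}
Put $\CG=\ini\CF_w$, and take $w'\ge\CG$ from Lemma \ref{lem:inv}. In the chain
\[
S(w)=S(\CG)\le S(w')\le A(w')\le A(w)
\]
all terms are equal. It remains to show that $\CF_{w'}\seq\CG$.

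Let $0\ne z\in R$ and $0<c<A(w')+w'(z)$. We claim that $z\in\CJ((\CG^m)^{c/m})$ for some $m$. Otherwise there are divisorial valuations $v_m$ with $v_m(\CG^m)=m$ and $A(v_m)+v_m(z)\le c$. As in Lemma \ref{lem:approx}(2), a cluster point $v$ of $(v_{j!})$ satisfies $v\ge\CG$ and $A(v)+v(z)\le c$. Lemma \ref{lem:sat} gives $v\ge w'$. Then $A(v)\ge S(v)\ge S(w')=A(w')$ and $v(z)\ge w'(z)$, a contradiction.

For such an $m$, \eqref{eq:restr} gives
\[
z\in\ini\CJ((\CF_w^m)^{c/m})\seq\ini\CF_w^{c-A(w)}=\CG^{c-A(w')}.
\]
Letting $c$ increase to $A(w')+w'(z)$, we get $z\in\CG^{w'(z)}$ by left-continuity.
\end{proof}

\begin{thm}\label{thm:formal}
Let $w\in\CZ$ satisfy $\ini\CF_w=\CF_{\wt_\eta}$ for some $\eta\in\Reeb$. Then $w=\wt_\eta\circ\,g$ for some $g\in\hG$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:flat}, $A(w)=A(\eta)$. Consider the ideals $\CW^\alpha=\bigoplus_{\beta\succeq\alpha}R_\beta$. Each $\CE^m$ is one of them. By assumption, the projection
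\begin{equation}\label{eq:onto}
\CW^\alpha\cap\CF_w^{\la\alpha,\eta\ra}\longrightarrow R_\alpha
\end{equation}
is surjective for every $\alpha$.

\emph{Step 1: the boundary.} We encode $\D$ by a logarithmic version of the Nash ideal (cf.\ \cite{EM09}). Let $\omega$ be a homogeneous generator of $\mathcal O_X(r(K_X+\D))$, of weight $r\kappa$, viewed as a rational pluricanonical form. For $f_1,\dots,f_{nr}\in R$ put
\[
\phi(f_1,\dots,f_{nr})=\omega^{-1}\bigotimes_{k=0}^{r-1}df_{kn+1}\wedge\dots\wedge df_{kn+n}.
\]
This function is regular on the smooth locus, so it lies in $R$. Let $\fj$ be the ideal generated by the values of $\phi$. It is homogeneous, and it equals $\mathcal O_X(-r\D)$ on the smooth locus. Thus an automorphism of $\hR$ that preserves $\fj\hR$ belongs to $\hG$.

Take a log resolution $(Y,E=\sum E_j)$ on which $w$ is monomial, with $E$ containing the exceptional divisors and the transforms of $\D$ and of the $\operatorname{div}f_i$. Wedge products of $n$ of the forms $df_i/f_i$ are regular sections of $K_Y+E$. As a section of $r(K_Y+E)$, the form $\omega$ has divisor $r\sum A(E_j)E_j$. Therefore
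\begin{equation}\label{eq:phi}
w(\phi(f_1,\dots,f_{nr}))\ge\sum_iw(f_i)-rA(w).
\end{equation}

The space $\fj_\alpha$ is spanned by elements $z_0\phi(z_1,\dots,z_{nr})$ with $z_i\in R_{\alpha_i}$ and $\sum_{i\ge0}\alpha_i-r\kappa=\alpha$. Lift each $z_i$ to $f_i$ by \eqref{eq:onto}. Then $f_0\phi(f_1,\dots,f_{nr})$ lies in $\fj\cap\CW^\alpha$ and has the given $\alpha$-component. Its $w$-value is at least $\la\alpha,\eta\ra$, by \eqref{eq:phi} and $A(w)=\la\kappa,\eta\ra$. So the projection
\begin{equation}\label{eq:ontoj}
\fj\cap\CW^\alpha\cap\CF_w^{\la\alpha,\eta\ra}\longrightarrow\fj_\alpha
\end{equation}
is also surjective.

\emph{Step 2: finite level.} Let $Q=R/\CE^m$, with the filtrations induced by $\CF_w$ and $\CW$. Put $Q'=\gr_wQ$ and $Q''=\gr_\CW Q'$. The two operations $\gr$ commute, so the assumption identifies $Q''$ with $\gr_{\wt_\eta}Q=Q$ as an $M$-graded algebra. Let $\fj'\seq Q'$ and $\fj''\seq Q''$ be the successive initial ideals of $\fj Q$. By \eqref{eq:ontoj}, $\fj''\supseteq\fj Q$ under this identification. The dimensions agree, so $\fj''=\fj Q$.

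Let $\fg$ be the space of derivations of $Q$ that preserve $\fj Q$ and the filtration $\CW$. Define $\fg'$ and $\fg''$ in the same way for $(Q',\fj')$ and $(Q'',\fj'')$. The lowest order part of a derivation of a filtered algebra is a derivation of the graded algebra. If the derivation preserves an ideal, its lowest order part preserves the initial ideal. Hence
\[
\gr_w\fg\seq\fg',\qquad\gr_\CW\fg'\seq\fg''\cong\fg .
\]
By dimension, both inclusions are equalities.

Fix an injective homomorphism $\iota\colon M\to\Bbbk$, independent of $m$. Let $e\in\fg''$ act by $\iota(\alpha)$ in weight $\alpha$. Then $e$ is induced by an element of $\fg'$, which we may replace by its component of $w$-degree zero. That element is induced in turn by a derivation in $\fg$ preserving $\CF_w$. So the affine space
\[
\Sigma_m=\{\tilde e\in\fg\mid\tilde e\text{ preserves }\CF_w\text{ and induces }e\text{ on }Q''\}
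\]
is nonempty.

\emph{Step 3: the limit.} The $\Sigma_m$ form an inverse system of nonempty finite-dimensional affine spaces. The images stabilize, so there is a compatible sequence $\tilde e_m\in\Sigma_m$. The derivation $\tilde e_m$ acts on $\gr_\CW^\alpha Q$ by $\iota(\alpha)$. Its eigenspaces $Q^{(\alpha)}$ therefore form an $M$-grading of the algebra $Q$ that splits $\CW$. The ideals $\fj Q$ and $\CF_w^\lam Q$ are homogeneous for this grading.

The projections $Q^{(\alpha)}\to Q_\alpha$ define an automorphism $g_m$ of $Q$. It sends each of these ideals to its initial ideal. That is, it preserves $\fj Q$ and sends $\CF_w^\lam Q$ to $\CF_{\wt_\eta}^\lam Q$. The $g_m$ are compatible, and their limit is the required $g\in\hG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
$(1)\Rightarrow(2)$. Let $w\in\CZ$ be $\IT$-invariant. By Lemma \ref{lem:perturb}(1), it is a limit of invariant divisorial Koll\'ar valuations in $\CZ$. These are toric by (1) and Theorem \ref{thm:Z}. So $w$ is constant on each $R_\alpha\setminus\{0\}$, and hence toric. Lemma \ref{lem:flat} and Theorem \ref{thm:formal} now give $\CZ=\CP$. Theorem \ref{thm:klt} yields (2) with a constant $\vep(n,I,V_0)$.

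If $\CF$ is $\IT$-invariant, Lemma \ref{lem:flat} shows that $\BJ_\CZ(\CF)$ is computed by invariant valuations in $\CZ$, that is, by toric ones. So $\BJ_\CP(\CF)=\BJ_\IT(\CF)$ by Lemma \ref{lem:JT}.

$(2)\Rightarrow(1)$. We have $A(v)-S(v)\ge\BD(\CF_v)\ge0$ for all $v$, so the cone is K-semistable. Suppose that $E$ is a non-toric invariant Koll\'ar component with $A(E)=S(E)$. The pairs $(\alpha,\ord_Ef)$, for $0\ne f\in R_\alpha$, generate a group of rank $\dim\IT+1$. So for very general $\zeta\in\Reeb$, the twist $w=(\ord_E)_\zeta$ has rational rank $\dim\IT+1$. By \eqref{eq:twist}, $A(w)=S(w)$.

By (2), there are $w_i=\wt_{\eta_i}\circ\,g_i\ge w$ with $S(w_i)\to S(w)$. Lemma \ref{lem:strict} shows that $w_i\to w$ pointwise. The numbers $A(\eta_i)=S(w_i)$ are bounded, and $\wt_{\eta_i}(\fm)\ge w(\fm)$. So we may assume that $\eta_i\to\eta\in\Reeb$. For fixed $f\ne0$ we have $w_i(f)=\la\alpha_i,\eta_i\ra$, where the $\alpha_i$ are weights of $R$ and hence lie in a finite set. Thus $w(f)\in\la M,\eta\ra$. So $w$ has rational rank at most $\dim\IT$, a contradiction.
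\end{proof}

\section{The optimal constant}\label{sec:sharp}

We remain in the conical case and abbreviate $\delta(X_w,\D_w,\xi)$ to $\delta(X_w)$. The first lemma is a converse to Theorem \ref{thm:min}.

\begin{lem}\label{lem:converse}
If $E$ is a $\IT$-invariant Koll\'ar component, then $w=\ord_E$ is $\delta(X_w)$-minimal.
\end{lem}

\begin{proof}
Let $v\ge w$. By Lemma \ref{lem:inv} we may assume that $v$ is invariant. The filtration $\CG=\ini_w\CF_v$ is invariant under $\IT$ and $\IT_w$, and contains the filtration of $\wt_{\eta_w}$. It satisfies $\lct(\CG)\le A(v)$. Comparing dimensions in each $\IT$-weight gives $S(\xi;\CG)=S(v)$.

Take the valuations $u_m$ of Lemma \ref{lem:approx}(1) for $\CG$, with $m$ divisible by the degrees of a set of homogeneous generators of $R_w$. A generator $h$ of degree $d$ has $h^{m/d}\in\CG^m$, so $u_m(h)\ge d$. Hence $u_m\ge\wt_{\eta_w}$. For $0<s<1$, testing $\delta(X_w)$ on $(u_m)_{-s\eta_w}$ gives
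\[
A(u_m)-sA(w)\ge\delta(X_w)\,(S(\xi;u_m)-sS(w)).
\]
Let $s\to1$ and then $m\to\infty$.
\end{proof}

We need the boundedness theorem \cite[Theorem 1.4]{XZ24}. Consider the $n$-dimensional log Fano cones with coefficients in a fixed finite set for which both $\nvol(X,\D)$ and $\nvol(X,\D)/\vol(\xi)$ exceed a fixed positive number. The theorem says that they are fibers of finitely many flat $\IQ$-Gorenstein families over bases of finite type. Each family has a fiberwise good action of a torus whose Reeb cone contains the given Reeb vectors.

\begin{lem}\label{lem:finite}
Fix $n,I,V_0$ and $0<\tau<1$. Let $(X,\D,\xi)$ range over the K-semistable cones of dimension $n$ with coefficients in $I$ and volume at least $V_0$. Let $E$ range over their invariant Koll\'ar components. Then $\delta(X_E)$ takes finitely many values in $[\tau,1]$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the class of $n$-dimensional cones $Y$ with coefficients in $I^+$ and $\delta(Y)\ge\tau/2$ whose $\xi$-graded Hilbert function equals that of one of the cones $X$. Equip each $Y$ with any maximal torus of $\Aut(Y,\D_Y,\xi)$, and put
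\[
\delta^{\rm tor}(Y)=\inf_{\eta\in\Reeb}\frac{A(\eta)}{S(\xi;\eta)}\ge\delta(Y).
\]

We first show that $\delta^{\rm tor}$ takes finitely many values on $\mathcal C$. By \eqref{eq:vol}, $\nvol(Y,\D_Y)\ge(\tau/2)^n\vol(\xi)$, and $\vol(\xi)\ge V_0$. Apply the boundedness theorem to a Reeb vector near $\xi$ that generates the maximal torus. By maximality, this torus is the torus of the family. Hence there are finitely many possibilities for the triple $(M,\ \alpha\mapsto\dim R_\alpha,\ \kappa)$.

For a K-semistable cone this triple determines $\xi$, by uniqueness of the minimizer. So finitely many discrete sets of values $\wt_\xi(R\setminus\{0\})$ occur in $\mathcal C$. For an arbitrary member of $\mathcal C$, the vector $\xi$ lies in $\Reeb\cap\{A=1\}$, which is bounded by the Izumi inequality. Its values on a fixed spanning set of weights lie in one of these discrete sets. So there are finitely many possibilities for $\xi$ as well. The triple and $\xi$ determine $\delta^{\rm tor}$, which therefore takes values in a finite set $\Omega$.

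Now let $Y=X_E$ with $\delta(Y)\ge\tau$. Let $0<\vep<\tau/2$ and $\theta=\delta(Y)-\vep$. Choose an invariant valuation $v$ on $Y$ with $A(v)\le(\theta+2\vep)S(v)$. Lemma \ref{lem:exist} gives an invariant $\theta$-minimal $w\ge v$ with
\[
A(w)-\theta S(w)\le2\vep S(v)\le2\vep S(w).
\]
By Theorem \ref{thm:min}, $Y_w\in\mathcal C$. Choose its maximal torus to contain $\IT$ and $\IT_w$. Then \eqref{eq:central} gives
\[
\theta\le\delta(Y_w)\le\delta^{\rm tor}(Y_w)\le A(w)/S(w)\le\theta+2\vep .
\]
Thus $\delta(Y)$ is within $\vep$ of $\Omega$ for every small $\vep$, and so $\delta(Y)\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemma \ref{lem:finite} shows that the supremum is attained when the set is nonempty. It also gives $\delta^-<1$ and the last assertion.

Let $\CF$ be invariant and $\delta^-<\theta<1$. Take an invariant $w$ as in Lemma \ref{lem:exist}. By Theorem \ref{thm:min}, $\delta(X_w)>\delta^-$. By Lemma \ref{lem:perturb}(1) and the definition of $\delta^-$, the cone $X_w$ is K-semistable. So $w\in\CZ$ and \eqref{eq:conclude} holds. Letting $\theta\to\delta^-$ proves the inequality.

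Suppose that $w=\ord_E$ attains $\delta^-$. By Lemma \ref{lem:converse}, $w$ is $\delta^-$-minimal. In particular $\lct(\CF_w)=A(w)$, so $\BD(\CF_w)=A(w)-S(w)$. This is positive by Theorem \ref{thm:Z}. For $v\in\CZ$ with $v\ge w$, minimality reads
\[
S(v)-A(w)\ge\delta^-(S(v)-S(w)),
\]
that is, $\BD(\CF_w)\le(1-\delta^-)(S(v)-S(w))$. Taking the infimum over $v$ gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
By the proof of Theorem \ref{thm:poly}, $\BJ_\CZ=\BJ_\IT$ on invariant filtrations, and a non-toric invariant Koll\'ar component has a K-unstable central fiber. Since $\Fut\ge\BD$, all the inequalities hold with constant $1-\delta^-$. The special test configuration given by Theorem \ref{thm:sharp} has $\Fut=\BD=(1-\delta^-)\BJ_\IT>0$.
\end{proof}

\begin{exa}\label{exa:volume}
Let $p\ge2$, $q=2p-1$, and
\[
X=\{x_1x_2+x_3^p+x_4^q=0\}\seq\mathbb C^4,
\]
with its two-dimensional maximal torus and $\xi$ proportional to $(\frac12,\frac12,\frac1p,\frac1q)$. This cone is K-polystable because $q<2p$ and $p<2q$ \cite[Section 8]{CS19}. The weights $(p,p,2,2)$ define an invariant Koll\'ar component $E$ with
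\[
X_E=\{x_1x_2+x_3^p=0\}=\mathbb C^3/\mu_p .
\]
On $\mathbb C^3$ the Reeb vector has weights $(\xi_1,\xi_2,\xi_3)=(q,q,2p)/(2p+2q)$. By Lemma \ref{lem:inv} for the three-dimensional torus, $\delta(X_E)$ is computed by monomial valuations. For these, $A(\eta)=\sum\eta_i$ and $S(\xi;\eta)=\frac13\sum\eta_i/\xi_i$. Hence
\[
\delta(X_E)=3\min_i\xi_i=1-\frac1{6p-2}.
\]
By Corollary \ref{cor:sharp}, the best constant in \eqref{eq:wang} is at most $1/(6p-2)$. So no constant depending only on $n$ and $I$ works in Theorem \ref{thm:poly} or \ref{thm:klt}. The local volume here is $4(p+q)^3/(pq)^2$, which is asymptotic to $27/p$.
\end{exa}

\appendix

\section{Perturbation of Koll\'ar valuations}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
We treat both parts together. In (1) let $\nu=w$. In (2) let $\nu(f)=(w(f),u(\ini_wf))$, with the lexicographic order. Let $\Lambda$ be the value group of $\nu$. The finitely generated domain $B=\gr_\nu R$ is $R_w$ in (1) and $\gr_uR_w$ in (2). It carries the klt boundary $\D_B=\D_w$, respectively $(\D_w)_u$. Let $\fa_j$ be the ideals of the components of $\D$. Then $\D_B$ is obtained from the divisorial parts of the ideals $\ini_\nu\fa_j$. In (2) this holds because, in the test configuration of $u$, the cycle of a flat limit is the specialization of the cycle.

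\emph{A presentation.} Choose $f_1,\dots,f_N\in\fm$ whose initial forms generate $B$. Give $z_i$ the weight $\nu_i=\nu(f_i)$, and define
\[
\pi\colon\Bbbk[[z_1,\dots,z_N]]\to\hR,\qquad z_i\mapsto f_i .
\]
Only finitely many values of $\nu$ on $R$ have $w$-component below a given bound. So, subtracting initial forms successively, we can write any $g\in\hR$ as $\pi(G)$, where all monomials of $G$ have weight at least $\nu(g)$. Consequently $\pi$ is surjective, and $\CF_w$ is the quotient filtration for the weights $w(f_i)$. It also follows that for an ideal $\fa\seq R$ and $J=\pi^{-1}(\fa\hR)$, the ideal $\ini_\nu J$ is the preimage of $\ini_\nu\fa$ under $\Bbbk[z]\to B$.

\emph{Changing the weights.} For $\fa=0$ and for each $\fa=\fa_j$, choose finitely many series in $J$ whose initial forms generate $\ini_\nu J$. By Dickson's lemma, there is a finite set $\Sigma\seq\Lambda_{>0}$, containing the $\nu_i$, with the following property. If a homomorphism $\chi\colon\Lambda\to\IR$ is positive on $\Sigma$, then these series have the same initial forms for the weights $\chi(\nu_i)$ as for $\nu$. Thus $\ini_\nu J\seq\ini_\chi J$.

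We claim that equality holds. Let $\mathcal B$ be a monomial basis of $\Bbbk[z]/\ini_\nu J$. If the inclusion is strict, some nonzero $G\in J$ has its $\chi$-initial form in the span of $\mathcal B$. Subtracting elements of $J$ of increasing $\chi$-order, we obtain in the limit a nonzero series in $J$ supported on $\mathcal B$. Its $\nu$-initial form lies both in $\ini_\nu J$ and in the span of $\mathcal B$, which is impossible.

Hence the quotient filtration for the weights $\chi(\nu_i)$ has graded ring $B$. Since $B$ is a domain, this filtration comes from a valuation $v_\chi$, whose degeneration is $(\Spec B,\D_B)$. As $B$ has transcendence degree $n$, the valuation $v_\chi$ is Abhyankar, hence quasi-monomial \cite[Proposition 3.7]{JM12}. So it is a Koll\'ar valuation. By \eqref{eq:central}, $A(v_\chi)=A_B(\chi)$, where $A_B$ is the linear log discrepancy function on the Reeb cone of $B$.

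\emph{Proof of (1).} Take a rational-valued $\chi$ close to $(1+\vep/2)$ times the inclusion $\Lambda\seq\IR$. Then $w(f_i)\le\chi(\nu_i)\le(1+\vep)w(f_i)$, so $w'=v_\chi$ has the required properties. In the invariant case choose the $f_i$ to be $\IT$-homogeneous.

\emph{Proof of (2).} Let $p_1,p_2\colon\Lambda\to\IR$ be the two projections. For small $t>0$, the homomorphism $\chi=p_1+tp_2$ is positive on $\Sigma$. Put $v_t=v_\chi$. Then $v_t\ge w$, because $\chi(\nu_i)\ge w(f_i)$. The twist $u_{\eta_w/t}$ also degenerates $(X_w,\D_w)$ to $(\Spec B,\D_B)$, with Reeb vector $\chi/t$. So \eqref{eq:central} and \eqref{eq:twist} give
\[
A(v_t)=A_B(\chi)=tA(u_{\eta_w/t})=A(w)+tA(u).
\]

Each ideal $\CF_u^\lam\seq R_w$ is spanned by monomials in the $\ini_wf_i$. So the maximum in \eqref{eq:max} for $\tS_m(\ini_w\CE;u)$ is attained by such monomials. The corresponding monomials $g$ in the $f_i$ satisfy $v_t(g)\ge w(g)+t\,u(\ini_wg)$. By \eqref{eq:max} and \eqref{eq:basis},
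\[
\tS_m(\CE;v_t)\ge\tS_m(\CE;w)+t\,\tS_m(\ini_w\CE;u).
\]
The ideals $\CE^m$ and $\ini_w\CE^m$ have the same colength, so the claim follows as $m\to\infty$.
\end{proof}

\end{document}
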